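\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{abstract}
  The internal zonotopal algebra of the Gale dual of a reflection
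  arrangement is a graded representation of the reflection group.
  Berget expressed its top degree component as an induced
  representation for the groups $G(m,1,n)$. We determine this
  component for every irreducible complex reflection group. It is a
  signed sum of at most six characters induced from cyclic groups
  generated by regular elements. We classify the groups for which it
  is induced from an abelian subgroup, and show that for $G(m,1,n)$ it
  is induced from a Coxeter element whether or not $m$ and $n$ are
  coprime. These results come from a resolution and a character
  formula that hold in every degree and for every arrangement. For the
  groups $G(m,p,n)$ we decompose every degree explicitly.
\end{abstract}
\title[Internal Zonotopal Algebras and Regular Elements]{Internal
  Zonotopal Algebras and Regular Elements of Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
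\maketitle

\section{Introduction}
Many algebras attached to a hyperplane arrangement have a Hilbert
series that can be read off from the lattice of flats. When a finite
group preserves the arrangement, each coefficient of this series is the
dimension of a representation, and one would like to know which. For a
reflection group one hopes for an answer in terms of its invariant
theory. The model is the factorization by Orlik and Solomon \cite{OS}
of the Poincar\'e polynomial of the complement of the reflecting
hyperplanes.

We take up this question for the internal zonotopal algebra of Holtz
and Ron \cite{HR} and Ardila and Postnikov \cite{AP}. Let $\A$ be a
central, essential arrangement in an $n$-dimensional complex vector
space $V$, with defining forms $\alpha_H\in V^*$. Let
$K\subset\CC^\A$ be the space of linear relations among these forms,
and let $\rho(h)$ be the number of non-zero coordinates of $h\in K$.
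The coordinates cut out the Gale dual $\A^\perp$ in $K$, whose
internal zonotopal algebra is
\[
  S=S(\A)=\Sym(K)/\la h^{\rho(h)-1} : 0\neq h\in K\ra .
\]
We write $S_k$ for its degree $k$ piece, and $\zeta_d$ for
$e^{2\pi i/d}$.

Berget \cite{Ber}, who denotes this algebra by $S_{\A^\perp,-2}$,
studied it for the reflection arrangement of $G(m,1,n)$. His main
theorem says that the top component $S_{n-1}$ is induced from a linear
character of an abelian subgroup of order $mn$. When $m$ and $n$ are
coprime this subgroup is generated by a Coxeter element. In this paper
we treat all reflection groups and all degrees. Our results are
phrased in terms of Springer's regular elements, which are recalled in
Section~\ref{sec:groups}.

\begin{theorem*}
  Let $W\subset GL(V)$ be an irreducible complex reflection group of
  rank $n\geq2$, whose reflection arrangement has $N$ hyperplanes. For
  each regular number $d$, let $C_d$ be the cyclic group generated by
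  a $\zeta_d$-regular element.
  \begin{enumerate}
  \item In the representation ring of $W$,
    \[
      S_{n-1}=\sum_d b_d\,\Ind_{C_d}^W(\zeta_d^{1-N}).
    \]
    The coefficients $b_d\in\{0,\pm1\}$ are determined by the degrees
    and codegrees of $W$ through \eqref{eq:b}, and are listed in
    Table~\ref{tab}.
  \item $S_{n-1}$ is induced from a linear character of an abelian
    subgroup if and only if the degrees of $W$ are its non-zero
    codegrees together with one further number $D$. In that case
    \[
      S_{n-1}\approx\Ind_{C_D}^W(\zeta_D^{1-n}).
    \]
    For $G(m,1,n)$ this holds for all $m,n\geq 2$, with $C_D$
    generated by a Coxeter element.
  \item The graded character of $S$ at $w\in W$ is
    \[
      \sum_k\tr(w|S_k)\,q^k=\sum_F\mu_w(F)\det(-qw|F)\det(1-qw|V^*/F).
    \]
    Here $F$ runs over the lattice of $w$-stable subspaces spanned by
    defining forms, and $\mu_w$ is its M\"obius function.
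  \item If $W=G(m,p,n)$ with $p<m$, then $S_k$ is a direct sum of
    explicit induced linear characters, one for each partition of $n$
    with $n-k$ parts. If $p=m>1$ it is a difference of two such sums.
  \end{enumerate}
\end{theorem*}

The four parts are Theorems~\ref{thm:top}, \ref{thm:abelian},
\ref{thm:char} and \ref{thm:monomial}. Part (3) is proved first, and
holds for any finite group of symmetries of any arrangement. It leads
to an expression for each $S_k$ as an integer combination of induced
linear characters, whose coefficients are Euler characteristics. For
the exceptional groups we evaluate these coefficients only in the top
degree. We also describe $S_{n-1}$ without signs, as a monodromy
eigenspace of a Milnor fiber. For $G(m,1,n)$ we construct a basis of
$S$ that the group permutes up to scalars.

In type A the top component is the Whitehouse representation
\cite{RW}, \cite[Theorem~8.5]{Ber}, and all degrees are understood
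\cite{ER,Pag,CDHP}. Crowley and Proudfoot \cite{CP1} showed that $S$
is always dual to the reduced Orlik--Terao algebra, so our results
describe that algebra too. The closest work to ours is their paper
\cite{CP2}. They embed $S$ in the tensor product of the Orlik--Solomon
algebra with an exterior algebra, and describe $S_{n-1}$ as a
representation of the stabilizer of one hyperplane. We use their
embedding, and extend it to a resolution that is equivariant for the
whole group. Moci \cite{Moci} has given character formulas, also by
Euler integration, for the central and external zonotopal spaces of
vectors in a lattice. The numbers $b_d$ are not new. Up to sign they
were introduced and computed by Denham and Lemire \cite{DL}, following
Denef and Loeser \cite{DeLo}, in a study of the Milnor fiber of the
discriminant. What is new in part (1) is that they govern the
zonotopal algebra.

\section{A worked example}
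We first go through the icosahedral group $W$ of type $H_3$, which is
the product of $\{\pm1\}$ with a group of $60$ rotations. It has
$N=15$ reflecting planes in $\CC^3$, degrees $2,6,10$ and codegrees
$0,4,8$. The Hilbert series of $S$ is $(1+4q)(1+8q)=1+12q+32q^2$.
Since $32$ does not divide $120$, the top component $S_2$ is not
induced from a linear character of any subgroup.

Theorem~\ref{thm:res} provides an exact sequence of representations
\[
  0\to S_2\to R_{2,2}\to R_{2,1}\to R_{2,0}\to0 .
\]
Here $R_{2,0}=\Lambda^2V^*$, each plane contributes a summand of
dimension $2$ to $R_{2,1}$, and each line lying on $t\geq2$ planes
contributes a summand of dimension $t-1$ to $R_{2,2}$. There are $15$,
$10$ and $6$ lines with $t=2$, $3$ and $5$. The element $-1$ acts
trivially on every term, and the rotations have the following traces.
\[
  \begin{array}{c|ccccc}
    \text{angle}&0&\pi&2\pi/3&2\pi/5&4\pi/5\\ \hline
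    R_{2,2}&59&-1&-1&-1&-1\\
    R_{2,1}&30&-2&0&0&0\\
    R_{2,0}&3&-1&0&1+2\cos(2\pi/5)&1+2\cos(4\pi/5)\\ \hline
    S_2&32&0&-1&2\cos(2\pi/5)&2\cos(4\pi/5)
  \end{array}
\]

The regular numbers of $W$ are the divisors of $6$ and of $10$. Because
$32/120=1/6+1/10$, Theorem~\ref{thm:top} says that
\[
  S_2\approx\Ind_{C_6}^W(\zeta_6^{-14})\oplus
  \Ind_{C_{10}}^W(\zeta_{10}^{-14}).
\]
The first summand has dimension $20$ and trace $-1$ on the rotations of
order $3$. The second has dimension $12$ and trace $2\cos\phi$ on a
rotation of order $5$ through the angle $\phi$. Each has trace zero on
the other non-trivial rotations, in agreement with the table.

\section{Background}
\subsection{Representations and Euler characteristics}
Representations are complex and finite dimensional, and signed sums of
them are taken in the representation ring. A linear character of a
cyclic group is named by its value at a chosen generator.

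We write $\eu(X)$ for the topological Euler characteristic of a complex
variety, extended additively to constructible sets. For a
constructible function $f:X\to\CC$ put
$\int_Xf=\sum_{z}z\cdot\eu(f^{-1}(z))$. This is linear in $f$. If
$X\to X'$ is a morphism with finite fibers, then $\int_Xf$ is the
integral over $X'$ of the sum of $f$ along the fibers.

\subsection{The Orlik--Solomon algebra}
The facts in this subsection are in \cite[Chapter~3]{OT}. A
\textit{flat} of $\A$ is a subspace $F\subset V^*$ spanned by some of
the $\alpha_H$. The Orlik--Solomon algebra $A=A(\A)$ is the
$\CC$-algebra generated by the differential forms
$\omega_H=d\alpha_H/\alpha_H$. For a sequence $I$ of hyperplanes, write
$\omega_I\in A$ and $\alpha_I\in\Lambda V^*$ for the corresponding
products. We have $A=\bigoplus_FA_F$, where $A_F$ is spanned by those
$\omega_I$ for which the forms indexed by $I$ are a basis of $F$.

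There is a graded derivation $\partial$ of $A$ with
$\partial\omega_H=1$ and $\partial^2=0$. For each flat $F\neq0$ the
complex $(\bigoplus_{F'\subset F}A_{F'},\partial)$ is exact. Suppose
that $g\in GL(V)$ preserves $\A$. Let $L^g$ be the lattice of
$g$-stable flats and $\mu_g(F)=\mu_{L^g}(0,F)$ its M\"obius function.
Taking traces on these exact complexes gives the recursion that defines
$\mu_g$, so
\begin{equation}\label{eq:mu}
  \tr(g|A_F)=(-1)^{\dim F}\mu_g(F)\qquad(F\in L^g).
\end{equation}

Fix $H\in\A$. Let $\A'=\A\setminus\{H\}$, and let $\A''$ be the set of
hyperplanes of $H$ cut out by $\A'$. Objects attached to these two
arrangements carry one and two primes. There is an exact sequence
\begin{equation}\label{eq:os}
  0\to A'\to A\xrightarrow{\ \res\ }A''\to0,
\end{equation}
where $\res(\omega_I)=0$ and $\res(\omega_H\omega_I)=\omega_I|_H$ for
$I$ in $\A'$. These formulas show that $\res$ anticommutes with
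$\partial$.

\subsection{Zonotopal algebras}
We regard $\CC^\A$ as the external direct sum of the lines
$\CC\alpha_H$, and write $y_H$ for the copy of $\alpha_H$ in it. A
linear symmetry of $\A$ acts on $\CC^\A$, on the kernel $K$ of
$\CC^\A\to V^*$, and on $S$. The one result we need about $S$ is its
Hilbert series, an evaluation of the Tutte polynomial $T_\A$.

\begin{theorem}[{\cite{HR,AP}; see \cite[Sections~4 and 6]{Ber}}]
  \label{thm:hilb}
  For a central, essential arrangement in a space of dimension $n$,
  \[
    \sum_k\dim(S_k)\,q^k=q^nT_\A(1/q,0)
    =\sum_F\dim(A_F)\,q^{\dim F}(1-q)^{n-\dim F}.
  \]
\end{theorem}

In \cite{Ber} the matrices of $G(m,1,n)$ act on linear forms, whereas
ours act on $V$. The characters found there are therefore the complex
conjugates of ours.

\section{Complex reflection groups}\label{sec:groups}
Our reference for reflection groups, their classification and their
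numerical data is \cite{LT}. Let $W\subset GL(V)$ be an irreducible
complex reflection group with degrees $d_1\leq\dots\leq d_n$. Its
codegrees $d_1^*\leq\dots\leq d_n^*$ are one less than the degrees of a
homogeneous basis of $(\Sym(V^*)\otimes V)^W$ over the invariant ring.
Irreducibility gives $0=d_1^*<d_2^*$. Let $\A$ be the reflection
arrangement, $N$ its size and $M\subset V$ its complement.

\begin{theorem}[Orlik--Solomon \cite{OS}]\label{thm:os}
  For any complex reflection group, the Poincar\'e polynomial of $M$,
  which is the Hilbert series of $A$, is $\prod_i(1+(1+d_i^*)t)$.
\end{theorem}

Thus $N=\sum_i(1+d_i^*)$. By Theorem~\ref{thm:hilb} the Hilbert series
of $S$ is $\prod_i(1+d_i^*q)$, so its top component is $S_{n-1}$, of
dimension $d_2^*\cdots d_n^*$.

An element $w\in W$ is \textit{$\zeta$-regular} if its
$\zeta$-eigenspace $V(w,\zeta)$ meets $M$. The order of $\zeta$ is then
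called a \textit{regular number}. The next theorem collects results of
Springer \cite{Spr}, Denef and Loeser \cite{DeLo}, and Lehrer and
Springer \cite{LS}; see also \cite[Chapter~11]{LT}.

\begin{theorem}\label{thm:springer}
  A positive integer $d$ is regular if and only if it divides as many
  degrees as codegrees. Let $\zeta$ have regular order $d$.
  \begin{enumerate}
  \item The $\zeta$-regular elements form one conjugacy class, and
    have order $d$.
  \item The multiset of eigenvalues of such an element $w$ on $V$ is
    $\{\zeta^{1-d_i}\}=\{\zeta^{1+d_i^*}\}$. In particular
    $\det(w|V)=\zeta^N$.
  \item The centralizer $Z_W(w)$ acts faithfully on $V(w,\zeta)$ as a
    reflection group, with reflecting hyperplanes $H\cap V(w,\zeta)$
    for $H\in\A$. Its degrees and codegrees are those of $W$ that are
    divisible by $d$. In particular
    $|Z_W(w)|=\prod_{d\mid d_i}d_i$.
  \end{enumerate}
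\end{theorem}

For each regular $d$ we fix a $\zeta_d$-regular element and take it as
the generator of a cyclic group $C_d$. Let $E(w)$ be the set of $\zeta$
for which $w$ is $\zeta$-regular. It is empty if $w$ is not regular.

\begin{lemma}\label{lem:ind}
  Let $e$ be regular and let $w\in W$ have order $d$. The character of
  $\Ind_{C_e}^W(\zeta_e^a)$ at $w$ is
  $\frac1e|Z_W(w)|\sum_{\zeta\in E(w)}\zeta^a$ if $d\mid e$, and is zero
  otherwise.
\end{lemma}
\begin{proof}
  Let $c$ be the generator of $C_e$. The induced character at $w$ is
  $\frac1e|Z_W(w)|$ times the sum of $\zeta_e^{aj}$ over those $j$
  modulo $e$ for which $c^j$ is conjugate to $w$. Since $c^j$ is
  $\zeta_e^j$-regular, this condition says that $\zeta_e^j\in E(w)$.
  Finally, every member of $E(w)$ has order $d$.
\end{proof}

\section{A resolution of the internal zonotopal algebra}
In this section $\A$ is any central, essential arrangement in $V$, and
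$G\subset GL(V)$ is any finite group preserving it.

\subsection{The complex}
For a flat $F$ of dimension $j$ put
\[
  \Lambda^k_F=\Lambda^jF\wedge\Lambda^{k-j}V^*\subset\Lambda^kV^*.
\]
This space is canonically $\Lambda^jF\otimes\Lambda^{k-j}(V^*/F)$, and
is zero if $j>k$. Define
\[
  R_{k,j}=\bigoplus_{\dim F=j}A_F\otimes\Lambda^k_F
  \subset A\otimes\Lambda V^*.
\]
If $F'\subset F$ then $\Lambda^k_F\subset\Lambda^k_{F'}$. Hence
$\partial$, acting on the first factor, maps $R_{k,j}$ to $R_{k,j-1}$.

We multiply in $A\otimes\Lambda V^*$ factor by factor, with no added
signs. The elements $\omega_H\otimes\alpha_H$ then commute, so there is
an equivariant ring homomorphism
\[
  \xi:\Sym(\CC^\A)\to A\otimes\Lambda V^*,\qquad
  y_H\mapsto\omega_H\otimes\alpha_H .
\]

\begin{theorem}\label{thm:res}
  For every $k\geq0$ there is an exact sequence of representations of
  $G$,
  \[
    0\to S_k\xrightarrow{\ \xi\ }R_{k,k}\xrightarrow{\ \partial\ }
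    R_{k,k-1}\xrightarrow{\ \partial\ }\cdots
    \xrightarrow{\ \partial\ }R_{k,0}\to0 .
  \]
\end{theorem}

The map $\xi$ appears for the braid arrangement in \cite{CEGM}. That it
embeds $S$ is \cite[Theorem~A]{CP2}, and the map $\kappa$ and identity
\eqref{eq:kappa} below come from the proof given there. The exactness
of the rest of the sequence is closely related to the vanishing
theorems of Everitt and Turner \cite{ET} for sheaf homology of
intersection lattices, which extend a theorem of Lusztig. We prove
everything in one induction.

\begin{proof}
  Let $\Delta_k$ be the kernel of $\partial$ on $R_{k,k}$. If
  $h=\sum a_Hy_H\in K$ then
  $\partial\xi(h)=1\otimes\sum a_H\alpha_H=0$. As $\partial$ is a
  derivation, $\xi$ maps $\Sym^k(K)$ into $\Delta_k$. Suppose that
  $a_H\neq0$, and put $z=\xi(h^{\rho(h)-1})$. The $\rho(h)$ forms in
  the support of $h$ are dependent, so $(\omega_H\otimes1)z=0$.
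  Applying $\partial$ gives $z=0$. Hence $\xi$ induces a map
  $S_k\to\Delta_k$.

  We claim that this map is surjective, and that $R_{k,\bullet}$ is
  exact at $R_{k,j}$ for $j<k$. Both claims are clear for $k=0$. Let
  $k>0$ and induct on $|\A|$. If $|\A|=n$, the $\alpha_H$ are a basis
  of $V^*$. Then $R_{k,\bullet}$ is the direct sum, over the
  $k$-element subsets $J\subset\A$, of the exact complexes
  $A(J)\otimes\alpha_J$. So $\Delta_k=0$ and both claims hold.

  If $|\A|>n$, choose $H$ such that $\A'$ is essential. Choose $u\in V$
  with $\alpha_H(u)=1$, and let
  $\iota:\Lambda^kV^*\to\Lambda^{k-1}H^*$ be contraction with $u$
  followed by restriction to $H$. Thus
  $\iota(\alpha_H\wedge\eta)=\eta|_H$. The sequence \eqref{eq:os} is a
  direct sum over the flats $F$ of $\A$. If $\alpha_H\notin F$ then
  $A'_F=A_F$. If $\alpha_H\in F$, put $\bar F=F/\CC\alpha_H$. Then
  $0\to A'_F\to A_F\to A''_{\bar F}\to0$ is exact, where $A'_F=0$ if
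  $F$ is not a flat of $\A'$, and $\iota$ maps $\Lambda^k_F$
  isomorphically onto $\Lambda^{k-1}_{\bar F}$. So
  $\kappa=\res\otimes\iota$, which anticommutes with $\partial$, gives
  an exact sequence of complexes
  \[
    0\to R'_{k,\bullet}\to R_{k,\bullet}\xrightarrow{\ \kappa\ }
    R''_{k-1,\bullet-1}\to0 .
  \]
  The long exact sequence and the inductive hypothesis prove the
  exactness claim, and yield an exact sequence
  \begin{equation}\label{eq:delres}
    0\to\Delta'_k\to\Delta_k\xrightarrow{\ \kappa\ }\Delta''_{k-1}\to0 .
  \end{equation}

  Restriction of forms to $H$ gives a map $\pi:\CC^\A\to\CC^{\A''}$
  with $\pi(y_H)=0$. We have
  \begin{equation}\label{eq:kappa}
    \kappa\,\xi(f)=\xi''\pi(\partial f/\partial y_H)
    \qquad(f\in\Sym^k(\CC^\A)).
  \end{equation}
  Indeed, for a monomial $f$ both sides vanish unless $y_H$ occurs
  exactly once, and for $f=y_Hy_I$ both are
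  $\omega_I|_H\otimes\alpha_I|_H$. Since $\A'$ is essential, the
  $H$-coordinate is non-zero on $K$, so $\partial/\partial y_H$ maps
  $\Sym^k(K)$ onto $\Sym^{k-1}(K)$. Also $\pi(K)=K''$, because a
  combination of forms that vanishes on $H$ is a multiple of
  $\alpha_H$. By induction, $\xi(\Sym^k(K))$ therefore maps onto
  $\Delta''_{k-1}$ and contains $\Delta'_k$. By \eqref{eq:delres} it is
  all of $\Delta_k$, and the claims are proved.

  Exactness now gives
  \[
    \dim\Delta_k=\sum_F(-1)^{k-\dim F}\dim(A_F)
    \binom{n-\dim F}{k-\dim F}.
  \]
  This is $\dim S_k$ by Theorem~\ref{thm:hilb}, so the surjection
  $S_k\to\Delta_k$ is an isomorphism.
\end{proof}

\subsection{The character in every degree}
Let $Y_k$ be the variety of $k$-dimensional subspaces $U\subset V^*$
that contain none of the $\alpha_H$. The \textit{type} of $U$ is the
conjugacy class of the pair $(P,\theta)$, where $P\subset G$ is the
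stabilizer of $U$ and $\theta(g)=\det(g|U)$. The subspaces of a given
type form a constructible set $Y_k(P,\theta)$.

\begin{theorem}\label{thm:char}
  For every $g\in G$,
  \begin{equation}\label{eq:char}
    \sum_k\tr(g|S_k)\,q^k=\sum_{F\in L^g}\mu_g(F)\det(-qg|F)
    \det(1-qg|V^*/F).
  \end{equation}
  Moreover, if $Y_k^g$ denotes the fixed locus of $g$, then
  \begin{equation}\label{eq:int}
    \tr(g|S_k)=(-1)^k\int_{U\in Y_k^g}\det(g|U),
  \end{equation}
  and, summing over types,
  \begin{equation}\label{eq:brauer}
    S_k=(-1)^k\sum_{(P,\theta)}\eu\bigl(Y_k(P,\theta)/G\bigr)\,
    \Ind_P^G(\theta).
  \end{equation}
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:res} and \eqref{eq:mu} give
  \[
    \tr(g|S_k)=(-1)^k\sum_{F\in L^g}\mu_g(F)\tr(g|\Lambda^k_F),
  \]
  which is \eqref{eq:char}.

  Fix $F\in L^g$, and let $n_\zeta$ be the dimension of the
  $\zeta$-eigenspace of $g$ on $V^*/F$. The $g$-stable subspaces
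  $U\supset F$ of dimension $k$ form a disjoint union of products of
  Grassmannians of these eigenspaces. The pieces are indexed by tuples
  $(k_\zeta)$ with sum $k-\dim F$. Such a piece has Euler
  characteristic $\prod_\zeta\binom{n_\zeta}{k_\zeta}$, and on it
  $\det(g|U)=\det(g|F)\prod_\zeta\zeta^{k_\zeta}$. The integral of
  $\det(g|U)$ over these $U$ is therefore $\tr(g|\Lambda^k_F)$. It
  follows that
  \[
    \tr(g|S_k)=(-1)^k\int_{gU=U}\det(g|U)
    \sum_{F\in L^g,\ F\subset U}\mu_g(F).
  \]
  The largest flat contained in $U$ is $g$-stable. The inner sum is $1$
  if this flat is zero, and is $0$ otherwise. This proves
  \eqref{eq:int}.

  The sum of $\det(g|U)$ over the $g$-fixed points of an orbit of type
  $(P,\theta)$ is the character of $\Ind_P^G(\theta)$ at $g$. So
  \eqref{eq:brauer} follows by summing along the fibers of
  $Y_k^g\to Y_k/G$.
\end{proof}

\begin{corollary}
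  The trace of $g$ on $S_k$ is zero unless some vector in the
  complement of $\A$ is a sum of at most $n-k$ eigenvectors of $g$.
\end{corollary}
\begin{proof}
  If $U\in Y_k^g$, its annihilator is a $g$-stable subspace of $V$ of
  dimension $n-k$ that lies in no hyperplane of $\A$.
\end{proof}

\section{The main theorem}
We return to an irreducible reflection group $W$ of rank $n\geq2$.

\subsection{The top component}
For a regular number $d$, let $r(d)$ be the number of degrees divisible
by $d$, and put
\[
  u(d)=(-1)^{n-r(d)}\prod_{i>1,\ d\mid d_i^*}d_i^*\Big/
  \prod_{d\mid d_i}d_i .
\]
Define numbers $b_d$, indexed by the regular numbers, by the triangular
system
\begin{equation}\label{eq:b}
  \sum_{e\text{ regular},\ d\mid e}\frac{b_e}{e}=u(d)
  \qquad(d\text{ regular}).
\end{equation}
Write $J_d=\Ind_{C_d}^W(\zeta_d^{1-N})$.

\begin{theorem}\label{thm:top}
  The character of $S_{n-1}$ vanishes off the regular elements of $W$.
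  At a regular element $w$ of order $d$ it is
  \begin{equation}\label{eq:top}
    \tr(w|S_{n-1})=u(d)\,|Z_W(w)|\sum_{\zeta\in E(w)}\zeta^{1-N}.
  \end{equation}
  Consequently $S_{n-1}=\sum_db_dJ_d$.
\end{theorem}
\begin{proof}
  Taking annihilators identifies $Y_{n-1}$ with the projectivized
  complement $\PP(M)$. The fixed locus of $w$ is the disjoint union of
  the varieties $\PP(M\cap V(w,\zeta))$ for $\zeta\in E(w)$. On the
  piece indexed by $\zeta$, the integrand of \eqref{eq:int} is
  $\zeta/\det(w|V)=\zeta^{1-N}$.

  By Theorem~\ref{thm:springer}(3), $M\cap V(w,\zeta)$ is the
  complement of the reflection arrangement of $Z_W(w)$. It is the
  product of $\CC^\times$ with its projectivization. Dividing the
  polynomial of Theorem~\ref{thm:os} by $1+t$ and setting $t=-1$ gives
  \[
    \eu\bigl(\PP(M\cap V(w,\zeta))\bigr)
    =(-1)^{r(d)-1}\prod_{i>1,\ d\mid d_i^*}d_i^*
    =(-1)^{n-1}u(d)\,|Z_W(w)|.
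  \]
  Now \eqref{eq:int} proves the statements about the character. By
  Lemma~\ref{lem:ind} and \eqref{eq:b}, the sum $\sum_eb_eJ_e$ has the
  same character.
\end{proof}

The solutions of \eqref{eq:b} are shown in Table~\ref{tab}. Each line
is verified by substituting the degrees and codegrees. Up to the sign
$(-1)^{n-1}$ this is the system solved by Denham and Lemire \cite{DL}.
The tables in the arXiv version of their paper omit the term $J_6$ for
$G_{27}$ and the term $J_9$ for $G_{35}$. Both are needed for the
dimensions $432$ and $5040$ to come out correctly.

\begin{table}[ht]
  \footnotesize
  \[
    \begin{array}{lll}
      W&\text{case}&S_{n-1}\\ \hline
      \Sn_{n+1}&n\text{ odd}&J_n+J_{n+1}-J_{(n+1)/2}\\
      &n\text{ even}&J_{n/2}-J_n-J_{n+1}\\
      G(m,p,n),\ p<m&p(n-1)\text{ even}&J_{mn/p}\\
      &p(n-1)\text{ odd}&J_{mn/2p}-J_{mn/p}\\
      G(m,m,n),\ m>1&n\text{ odd}&J_n+J_{m(n-1)}-J_{m(n-1)/2}\\
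      &n,m\text{ even}&J_n-J_{m(n-1)}\\
      &n\text{ even},\ m\text{ odd}&J_{n/2}-J_n-J_{m(n-1)}\\
      G_4,\dots,G_{22}&z=\gcd(d_1,d_2)&
      J_z-\sum_{d_i\neq z,\ d_i\text{ regular}}J_{d_i}
    \end{array}
  \]
  \[
    \begin{array}{llll}
      W&\text{degrees}&\text{non-zero codegrees}&S_{n-1}\\ \hline
      G_{23}&2,6,10&4,8&J_6+J_{10}\\
      G_{24}&4,6,14&8,10&J_6+J_{14}\\
      G_{25}&6,9,12&3,6&J_9+J_{12}-J_6\\
      G_{26}&6,12,18&6,12&J_{18}\\
      G_{27}&6,12,30&18,24&J_6+J_{30}\\
      G_{28}&2,6,8,12&4,6,10&J_4+J_6-J_8-J_{12}\\
      G_{29}&4,8,12,20&8,12,16&J_4-J_{20}\\
      G_{30}&2,12,20,30&10,18,28&J_4+J_6+J_{10}-J_{12}-J_{20}-J_{30}\\
      G_{31}&8,12,20,24&12,16,28&J_8+J_{12}-J_{20}-J_{24}\\
      G_{32}&12,18,24,30&6,12,18&J_{12}-J_{24}-J_{30}\\
      G_{33}&4,6,10,12,18&6,8,12,14&J_{10}+J_{18}\\
      G_{34}&6,12,18,24,30,42&12,18,24,30,36&J_6-J_{42}\\
      G_{35}&2,5,6,8,9,12&3,4,6,7,10&J_4+J_6-J_8-J_9-J_{12}\\
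      G_{36}&2,6,8,10,12,14,18&4,6,8,10,12,16&J_{14}+J_{18}\\
      G_{37}&2,8,12,14,18,20,24,30&6,10,12,16,18,22,28&
      J_8+J_{10}+J_{12}-J_{20}-J_{24}-J_{30}
    \end{array}
  \]
  \caption{The top component for every irreducible group of rank at
    least two. The groups $G_{23},G_{28},G_{30},G_{35},G_{36},G_{37}$
    are $H_3,F_4,H_4,E_6,E_7,E_8$.}
  \label{tab}
\end{table}

\begin{example}
  Signs cannot be avoided in general. For
  $G_4\approx SL_2(\mathbf{F}_3)$ the top component $S_1=K$ has
  dimension two. The element $-1$ lies in the commutator subgroup and
  acts by $-1$, so $K$ is irreducible. As $G_4$ has no subgroup of
  index two, $K$ is not a direct sum of induced linear characters.
\end{example}

Berget showed that the top component for $G(m,1,n)$ restricts to the
regular representation of $G(m,1,n-1)$ \cite[Corollary~7.2]{Ber}. Here
is the general statement; compare \cite[Corollary~1.12]{CP2} for real
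arrangements.

\begin{corollary}
  The restriction of $S_{n-1}$ to the subgroup of $W$ fixing a form
  $\alpha_H$ is a multiple of the regular representation.
\end{corollary}
\begin{proof}
  If $w$ fixes $\alpha_H$ and $wv=\zeta v$ with $v\in M$, then
  $\alpha_H(v)=\zeta\alpha_H(v)$. So $\zeta=1$, and $w=1$ by
  Theorem~\ref{thm:springer}(1). The character thus vanishes at every
  other element of the subgroup.
\end{proof}

\subsection{Induction from an abelian subgroup}
We now find exactly the groups for which a theorem of the same form as
Berget's holds.

\begin{theorem}\label{thm:abelian}
  The following are equivalent.
  \begin{enumerate}
  \item[(a)] $S_{n-1}$ is induced from a linear character of an abelian
    subgroup of $W$.
  \item[(b)] $\{d_1,\dots,d_n\}=\{d_2^*,\dots,d_n^*,D\}$ as multisets,
    for some $D$.
  \item[(c)] Up to conjugacy, $W$ is $G(m,p,n)$ with $p<m$, or
    $G(3,3,3)$, or one of $G_5$, $G_7$, $G_{10}$, $G_{11}$, $G_{15}$,
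    $G_{18}$, $G_{19}$, $G_{26}$.
  \end{enumerate}
  When they hold, $D$ is regular and
  $S_{n-1}\approx\Ind_{C_D}^W(\zeta_D^{1-n})$.
\end{theorem}
\begin{proof}
  The tables of degrees and codegrees show that (c) implies (b).

  Assume (b). By Theorem~\ref{thm:springer} the regular numbers are the
  divisors $d$ of $D$, and for these $u(d)=(-1)^{n-r(d)}/D$. Let
  $\zeta$ have order $d$. The multiset $\{\zeta^{d_i^*}\}$ equals
  $\{\zeta^{d_i}\}$ by (b), and equals $\{\zeta^{-d_i}\}$ by
  Theorem~\ref{thm:springer}(2). It is thus closed under inversion, and
  exactly $r(d)$ of its entries are $1$. Its product $\zeta^{N-n}$ is
  therefore $(-1)^{n-r(d)}$. Formula \eqref{eq:top} becomes
  \[
    \tr(w|S_{n-1})=\frac{|Z_W(w)|}{D}\sum_{\zeta\in E(w)}\zeta^{1-n}.
  \]
  Lemma~\ref{lem:ind} now proves the last assertion of the theorem, and
  with it (a).

  Assume (a), and call the subgroup $C$. Then
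  $|C|=d_1\cdots d_n/(d_2^*\cdots d_n^*)$, and every element with
  non-zero trace on $S_{n-1}$ has a conjugate in $C$. The center of $W$
  acts by scalars and has order $\gcd(d_1,\dots,d_n)$. Hence
  \begin{enumerate}
  \item[(i)] $\gcd(d_1,\dots,d_n)$ divides $|C|$.
  \end{enumerate}
  If $w$ is regular of prime order $\ell$, then its trace is a non-zero
  multiple of $\sum_{\zeta\in E(w)}\zeta$, since $\zeta^N=\det(w|V)$.
  This sum is non-zero because the primitive $\ell$th roots of unity
  are linearly independent over $\mathbf{Q}$. As $C$ is abelian,
  \begin{enumerate}
  \item[(ii)] for each regular prime $\ell$, the group $C$ contains a
    regular element of order $\ell$, and $|C|$ divides the order
    $\prod_{\ell\mid d_i}d_i$ of its centralizer.
  \end{enumerate}
  We go through the groups not listed in (c).

  For $\Sn_{n+1}$, apply (ii) to a prime dividing $n$ and to a prime
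  dividing $n+1$. We find in $C$ a permutation with exactly one fixed
  point and a permutation with none. These cannot commute.

  Let $W=G(m,m,n)$ with $m\geq2$ and $(m,n)\neq(2,2)$. The degrees are
  $m,2m,\dots,(n-1)m$ and $n$. The codegrees are $0,m,\dots,(n-2)m$ and
  $(n-1)m-n$. Put $z=\gcd(m,n)$, $(n-1)m=za$ and $n=zb$, so that $a$
  and $b$ are coprime. Then $|C|=zab/(a-b)$, and (i) forces $a-b=1$.
  That is, $(m-1)(n-1)-1=\gcd(m,n)$, whose solutions are
  \[
    (m,n)=(2,3),\ (3,2),\ (4,2),\ (3,3),\ (2,4).
  \]
  The first two groups are $\Sn_4$ and $\Sn_3$. The third is conjugate
  to $G(2,1,2)$ and the fourth is in (c). For the last, $|C|=12$ does
  not divide $6$, contrary to (ii) with $\ell=3$.

  The exceptional groups outside (c) that satisfy (i) are $G_4$, $G_8$,
  $G_{16}$, $G_{32}$ and $G_{25}$, with $|C|=12$, $24$, $60$, $120$ and
  $36$. The first four violate (ii) with $\ell=3$, $3$, $3$ and $5$,
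  where the centralizers have orders $6$, $12$, $30$ and $30$. The
  group $G_{25}$ has order $8\cdot81$ and contains
  $G_4\approx SL_2(\mathbf{F}_3)$. So its Sylow $2$-subgroups are
  quaternion, and its elements of order $4$ are all conjugate. They are
  regular, because $4$ is a regular number, and have centralizers of
  order $12$. A subgroup of order $36$ contains such an element, and so
  is not abelian.
\end{proof}

For $G(m,1,n)$ we have $D=mn$, and $C_D$ is generated by a Coxeter
element. This removes the coprimality hypothesis from
\cite[Corollary~9.2]{Ber}.

\begin{remark}
  Condition (i) does not use commutativity. Outside of (c), then,
  $S_{n-1}$ can be induced from a linear character of an arbitrary
  subgroup only for the symmetric groups, $G(2,2,4)$ and the five
  exceptional groups above. This does happen for $\Sn_3$, where $S_1$
  is the sign character. We do not classify these non-abelian cases.
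\end{remark}

\subsection{The Milnor fiber}
The next result explains why the coefficients of \cite{DL} occur. For
the Milnor fiber of the braid arrangement, see Denham \cite{Den}. Let
$e_H$ be the order of the pointwise stabilizer of $H$. The discriminant
$\delta=\prod_H\alpha_H^{e_H}$ is $W$-invariant; call its degree $s$.
The $s$th roots of unity act on $\F=\delta^{-1}(1)$ by scaling. Let
$H_j(\F)_{\mathrm{id}}$ be the subspace of $H_j(\F;\CC)$ on which each
such root $z$ acts as multiplication by $z$.

\begin{corollary}
  As representations of $W$,
  $S_{n-1}\approx\Lambda^nV^*\otimes H_{n-1}(\F)_{\mathrm{id}}$.
\end{corollary}
\begin{proof}
  The map $\F\to\PP(M)$ is a cyclic cover of degree $s$. So
  $H_*(\F)_{\mathrm{id}}$ is the homology of a rank one local system on
  $\PP(M)$ whose monodromy about $H$ is $\epsilon^{e_H}$, for a
  primitive $s$th root of unity $\epsilon$. For every flat
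  $F\neq0,V^*$ we have $0<\sum_{\alpha_H\in F}e_H<s$, so the product of
  the corresponding monodromies is not $1$. A local system with this
  property has homology only in degree $n-1$ \cite{CDO}.

  The Lefschetz number of an automorphism of finite order is the Euler
  characteristic of its fixed locus. The fixed locus of $\zeta^{-1}w$
  in $\F$ covers $\PP(M\cap V(w,\zeta))$ with degree $s$. Also
  $\zeta^s=1$ for $\zeta\in E(w)$, since $\delta$ is invariant. Hence
  \[
    (-1)^{n-1}\tr(w|H_{n-1}(\F)_{\mathrm{id}})
    =\frac1s\sum_{\zeta^s=1}\zeta\,\eu(\F^{\zeta^{-1}w})
    =\sum_{\zeta\in E(w)}\zeta\,\eu\bigl(\PP(M\cap V(w,\zeta))\bigr).
  \]
  By the proof of Theorem~\ref{thm:top}, the right side is
  $(-1)^{n-1}\det(w|V)\tr(w|S_{n-1})$.
\end{proof}

\section{The monomial groups}
Throughout this section $m,n\geq2$. Let $\nu(g)$ be the product of the
non-zero entries of $g\in G(m,1,n)$, so that $G(m,p,n)$ is defined by
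$\nu^{m/p}=1$. For $p<m$ the reflection arrangement $\G$ is defined by
the forms $x_i$ and $x_i-\zeta_m^ax_j$. For $p=m$ it is the
subarrangement $\D$ obtained by removing the coordinate hyperplanes.
For $B\subset[n]$ we write $\G_B$ for the version of $\G$ in the
coordinates indexed by $B$.

\subsection{Decomposition in every degree}
Define a Coxeter element $c_i\in G(m,1,i)$ by
\[
  c_i(x_1,\dots,x_i)=(x_2,\dots,x_i,\zeta_mx_1).
\]
It is $\zeta_{mi}$-regular, with eigenvector
$(1,\zeta_{mi},\dots,\zeta_{mi}^{i-1})$. Let $\lambda$ be a partition
of $n$ with $\ell(\lambda)$ parts, $t_i$ of which equal $i$. The block
diagonal matrix with blocks $c_{\lambda_1},c_{\lambda_2},\dots$ has
centralizer
\[
  Z_\lambda=\prod_i\la c_i\ra\wr\Sn_{t_i}\subset G(m,1,n).
\]
Let $\chi_\lambda$ be the linear character of $Z_\lambda$ that takes
the value $\zeta_{mi}^{1-i}$ on each copy of $c_i$ and is trivial on
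each $\Sn_{t_i}$. We embed $G(m,1,n-1)$ in $G(m,m,n)$ by
$g\mapsto g\oplus\nu(g)^{-1}$.

\begin{theorem}\label{thm:monomial}
  If $W=G(m,p,n)$ with $p<m$, then
  \[
    S(\G)_k\approx\bigoplus_{\substack{\lambda\vdash n\\
        \ell(\lambda)=n-k}}\Ind_{Z_\lambda\cap W}^W(\chi_\lambda).
  \]
  If $W=G(m,m,n)$, then
  \[
    S(\D)_k=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)=n-k}}
    \Ind_{Z_\lambda\cap W}^W(\chi_\lambda)
    -\sum_{\substack{\lambda\vdash n-1\\ \ell(\lambda)=n-k}}
    \Ind_{Z_\lambda}^W(\nu\chi_\lambda),
  \]
  where in the last sum $\nu$ is computed in $G(m,1,n-1)$.
\end{theorem}
\begin{proof}
  A relation among the forms of $\G_B$ is a relation among those of
  $\G$, so there are ring maps $S(\G_B)\to S(\G)$. We claim that
  multiplication gives an isomorphism
  \begin{equation}\label{eq:blocks}
    \bigoplus_\Pi\bigotimes_{B\in\Pi}S(\G_B)_{|B|-1}\to S(\G),
  \end{equation}
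  where $\Pi$ runs over the set partitions of $[n]$.

  The space $K$ has a basis consisting of the relations among $x_i$,
  $x_j$ and $x_i-\zeta_m^ax_j$. View such a relation as an edge $ij$. A
  monomial in this basis is then a multigraph on $[n]$, and a connected
  component $B$ has at least $|B|-1$ edges. If it has more, the
  monomial is zero in $S(\G)$, because $S(\G_B)$ vanishes above degree
  $|B|-1$. Hence \eqref{eq:blocks} is surjective. Counting permutations
  by their cycles shows that its source has Hilbert series
  \[
    \sum_\Pi\prod_{B\in\Pi}(|B|-1)!\,(mq)^{|B|-1}
    =\prod_{i=1}^{n-1}(1+imq).
  \]
  This is the Hilbert series of $S(\G)$, and the claim follows.

  The group $G(m,1,n)$ permutes transitively the summands of
  \eqref{eq:blocks} with block sizes $\lambda$. These have degree
  $n-\ell(\lambda)$. The stabilizer of one of them is
  $\prod_iG(m,1,i)\wr\Sn_{t_i}$, where $\Sn_{t_i}$ permutes tensor
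  factors without signs, as $S(\G)$ is commutative. A factor with
  $|B|=i$ is $\Ind_{\la c_i\ra}^{G(m,1,i)}(\zeta_{mi}^{1-i})$. This is
  Theorem~\ref{thm:abelian} for $i\geq2$, and is trivial for $i=1$.
  Transitivity of induction gives the first formula for $p=1$. Since
  $\nu(c_i)=\zeta_m$, we have $Z_\lambda\cdot G(m,p,n)=G(m,1,n)$ for
  every divisor $p$ of $m$. By Mackey's formula, the restriction of
  $S(\G)_k$ to $G(m,p,n)$ is given by the first formula, even when
  $p=m$.

  We turn to $\D$. Let $\D_i$ be $\D$ together with the first $i$
  coordinate hyperplanes. These arrangements are essential, and both
  $\D_i$ and $\G$ cut out $\G_{[n]\setminus i}$ on $x_i=0$. By
  Theorem~\ref{thm:res} and \eqref{eq:delres} we have inclusions
  $S(\D)=S(\D_0)\subset\dots\subset S(\D_n)=S(\G)$, and maps
  $\kappa_i:S(\G)_k\to S(\G_{[n]\setminus i})_{k-1}$. The restriction
  of $\kappa_i$ to $S(\D_i)_k$ is surjective with kernel
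  $S(\D_{i-1})_k$. So the common kernel of the $\kappa_i$ is $S(\D)_k$,
  and by counting dimensions $\sum_ix_i\otimes\kappa_i$ gives an exact
  sequence
  \[
    0\to S(\D)_k\to S(\G)_k\to\bigoplus_{i=1}^n
    \CC x_i\otimes S(\G_{[n]\setminus i})_{k-1}\to0 .
  \]
  It is equivariant, because by \eqref{eq:kappa} the map
  $\alpha_H\otimes\kappa$ depends neither on $u$ nor on the scaling of
  $\alpha_H$. The group $G(m,m,n)$ permutes the $n$ summands
  transitively. The stabilizer of the last is our copy of
  $G(m,1,n-1)$, which acts on $x_n$ by $\nu$. The second formula
  follows.
\end{proof}

\begin{example}
  For $k=n-1$ the second formula reads
  \[
    S(\D)_{n-1}=\Ind_{C_n}^W(\zeta_n)
    -\Ind_{C_{m(n-1)}}^W(\zeta_{m(n-1)}).
  \]
  When $m=2$ this is a type D analog of the Whitehouse representation
  $\Ind_{C_{n-1}}^{\Sn_n}(\zeta_{n-1})-\Ind_{C_n}^{\Sn_n}(\zeta_n)$.
\end{example}

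\subsection{A basis permuted by the group}
We finish by making the isomorphism of Theorem~\ref{thm:monomial}
explicit for $G(m,1,n)$. Put $a_H=-m(n-1)/2$ for the coordinate
hyperplanes of $\G$ and $a_H=1$ for the others, so that $\sum a_H=0$.
For $w$ conjugate to $c_n$, choose a $\zeta_{mn}$-eigenvector $v$ of
$w$ and set
\[
  h_w=\sum_{H\in\G}\frac{a_H}{\alpha_H(v)}\,y_H\in\CC^\G .
\]
This is well defined up to a scalar. For $g\in G(m,1,n)$ the vector
$gh_w$ is a multiple of $h_{gwg^{-1}}$, and $wh_w=\zeta_{mn}^{-1}h_w$.
The eigenvalues of $w$ are distinct, so the image of $h_w$ in $V^*$
vanishes on the other eigenvectors of $w$. It also vanishes on $v$,
because $\sum a_H=0$. Hence $h_w\in K$.

Any $w\in G(m,1,n)$ is a direct sum of blocks $w_B$, one for each cycle
$B$ of its underlying permutation. Call $w$ \textit{admissible} if
$\nu(w_B)=\zeta_m$ for all $B$. Each $w_B$ is then conjugate to
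$c_{|B|}$, and we may form $h_{w_B}$ in the arrangement $\G_B$.

\begin{theorem}
  The products $f_w=\prod_Bh_{w_B}^{|B|-1}$, for $w$ admissible, are a
  basis of $S(\G)$. Each $g\in G(m,1,n)$ sends $f_w$ to a multiple of
  $f_{gwg^{-1}}$.
\end{theorem}

The proof adapts Varchenko's orthogonality relations for the vectors
attached to critical points of a master function \cite{Var}.

\begin{proof}
  The second statement is clear from the above. The element $c_n$ has
  $m^{n-1}(n-1)!=\dim S_{n-1}$ conjugates $w$. By \eqref{eq:blocks} it
  suffices to show that the corresponding powers $h_w^{n-1}$ are
  independent in $S_{n-1}$.

  Let $w,w'$ be conjugates of $c_n$, with eigenvectors $v,v'$.
  Evaluating differential forms at $v'$ is a ring map
  $A\to\Lambda V^*$. Applied to the first factor, it sends $\xi(h_w)$
  to
  \[
    Q=\sum_Ha_H\frac{\alpha_H\otimes\alpha_H}{\alpha_H(v)\alpha_H(v')}
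    \in\Lambda V^*\otimes\Lambda V^*,
  \]
  and $\xi(h_w^{n-1})$ to $Q^{n-1}$. This power is non-zero exactly
  when the symmetric bilinear form $Q$ has rank at least $n-1$. It is
  enough to show that this happens if and only if $w=w'$.

  Both $v$ and $v'$ lie in the kernel of $Q$, because
  $h_w,h_{w'}\in K$. If $w\neq w'$ these vectors are independent, since
  only the identity fixes a point of $M$. So $Q$ has rank at most
  $n-2$.

  If $w=w'$, take $v=v'$ with all coordinates of modulus one. Then $-Q$
  is the Hessian of $\sum a_H\log\alpha_H$ at its critical point $v$,
  and its rank can be computed in any local coordinates. Put
  $x_j=e^{\sqrt{-1}\,\phi_j/m}$. Up to a constant, the function becomes
  $\sum_{i<j}\log\sin((\phi_i-\phi_j)/2)$, and so
  \[
    Q=\sum_{i<j}\frac{(d\phi_i-d\phi_j)^2}{4\sin^2((\phi_i-\phi_j)/2)}.
  \]
  The $\phi_j$ are real at $v$, so the coefficients are positive and
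  $Q$ has rank $n-1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and
    geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362}
  (2010), 4357--4384; correction, \textbf{367} (2015), 3759--3762.

\bibitem{Ber} A.~Berget, \emph{Internal zonotopal algebras and the
    monomial reflection groups $G(m,1,n)$}, J. Combin. Theory Ser. A
  \textbf{159} (2018), 1--25; arXiv:1611.06446.

\bibitem{CEGM} F.~Cachazo, N.~Early, A.~Guevara and S.~Mizera,
  \emph{$\Delta$-algebra and scattering amplitudes}, J. High Energy
  Phys. (2019), no.~2, 005.

\bibitem{CDO} D.~Cohen, A.~Dimca and P.~Orlik, \emph{Nonresonance
    conditions for arrangements}, Ann. Inst. Fourier \textbf{53}
  (2003), 1883--1896.

\bibitem{CDHP} C.~Crowley, G.~Dorpalen-Barry, A.~Henriques and
  N.~Proudfoot, \emph{The geometry of zonotopal algebras I: cohomology
    of graphical configuration spaces}, arXiv:2502.12768.

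\bibitem{CP1} C.~Crowley and N.~Proudfoot, \emph{The geometry of
    zonotopal algebras II: Orlik--Terao algebras and Schubert
    varieties}, arXiv:2505.05324.

\bibitem{CP2} C.~Crowley and N.~Proudfoot, \emph{Whitehouse
    representations and canonical forms}, arXiv:2612.12165.

\bibitem{DeLo} J.~Denef and F.~Loeser, \emph{Regular elements and
    monodromy of discriminants of finite reflection groups}, Indag.
  Math. \textbf{6} (1995), 129--143.

\bibitem{Den} G.~Denham, \emph{Hanlon and Stanley's conjecture and the
    Milnor fibre of a braid arrangement}, J. Algebraic Combin.
  \textbf{11} (2000), 227--240.

\bibitem{DL} G.~Denham and N.~Lemire, \emph{Equivariant Euler
    characteristics of discriminants of reflection groups}, Indag.
  Math. \textbf{13} (2002), 441--458; arXiv:math/0201150.

\bibitem{ER} N.~Early and V.~Reiner, \emph{On configuration spaces and
    Whitehouse's lifts of the Eulerian representations}, J. Pure Appl.
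  Algebra \textbf{223} (2019), 4524--4535.

\bibitem{ET} B.~Everitt and P.~Turner, \emph{Sheaf homology of
    hyperplane arrangements, Boolean covers and exterior powers},
  arXiv:1908.04500.

\bibitem{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math.
  \textbf{227} (2011), 847--894.

\bibitem{LS} G.~I. Lehrer and T.~A. Springer, \emph{Reflection
    subquotients of unitary reflection groups}, Canad. J. Math.
  \textbf{51} (1999), 1175--1193.

\bibitem{LT} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary reflection
    groups}, Cambridge University Press, 2009.

\bibitem{Moci} L.~Moci, \emph{Graded characters of Dahmen--Micchelli
    spaces and equivariant arithmetic Tutte polynomials},
  arXiv:2612.46090.

\bibitem{OS} P.~Orlik and L.~Solomon, \emph{Unitary reflection groups
    and cohomology}, Invent. Math. \textbf{59} (1980), 77--94.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes},
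  Springer-Verlag, 1992.

\bibitem{Pag} R.~Pagaria, \emph{The Frobenius character of the
    Orlik--Terao algebra of type A}, Int. Math. Res. Not. (2023).

\bibitem{RW} A.~Robinson and S.~Whitehouse, \emph{The tree
    representation of $\Sigma_{n+1}$}, J. Pure Appl. Algebra
  \textbf{111} (1996), 245--253.

\bibitem{Spr} T.~A. Springer, \emph{Regular elements of finite
    reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{Var} A.~Varchenko, \emph{Bethe ansatz for arrangements of
    hyperplanes and the Gaudin model}, Mosc. Math. J. \textbf{6}
  (2006), 195--210; arXiv:math/0408001.
\end{thebibliography}

\end{document}
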